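# Exact Quantum Limits in Continuous Transport Measurements of Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest noise with which an atomic current can be read from the population of a reservoir. For any interacting gas and any linear meter without dynamical back-action, the optimum over all meter states and measurement strengths is the ground-state energy of a magnetic Schrödinger operator. The standard quantum limit of Uchino, Ueda and Brantut, proportional to the conductance, corresponds to the magnetic part of this operator and omits its scalar potential. We solve the optimization for a point contact with transmissions $T_n$. The variance added to the transferred atom number vanishes for open channels. For weak partition noise it tends to $0.228\,[\sum_nT_n(1-T_n)]^{2/3}$, independently of temperature and bias. At large bias $V$ it falls as $V^{-2}$, with a sharp constant. The standard limit is therefore unattainable in the tunnel regime, and can be beaten by an arbitrarily large factor in open, wide or strongly biased contacts. For stationary meters at zero bias, we obtain a strictly stronger bound whenever a channel is partially transmitting.

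## I. Introduction

Currents reveal the excitations of a many-body system, and cold atomic gases allow them to be studied with tunable interactions [1]. Destructive imaging requires a new sample for each data point, so preparation noise enters the result. Uchino, Ueda and Brantut [2] proposed to avoid this by monitoring one reservoir with an optical cavity. They identified a quantum non-demolition (QND) regime for the atom number, and derived a standard quantum limit (SQL) on the current by balancing photon shot noise against back-action.

That limit concerns one meter, and describes back-action through the linear admittance alone. Detectors of finite strength have been analyzed for a static pointer [3] and for Gaussian measurements at a point contact [4], but those works do not optimize over all detectors. Recent precision bounds address the intrinsic noise of a conductor [5], or meters acting on carriers after transport has occurred [6].

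In this paper, we find the optimum over all linear meters, with back-action included to all orders.

In Sec. II, we reduce the optimization to an eigenvalue problem, for arbitrary interactions, and extend the SQL for stationary meters to all orders.

In Sec. III, we solve the problem for a point contact, where partition noise rather than conductance sets the limit.

Section IV gives closed forms for interacting conductors within two standard approximations, and Sec. V discusses realizations and scope. The derivations are in the appendices.

## II. Linear observation of a reservoir

Let $H$ be any Hamiltonian of the gas, $N$ the atom number in the left reservoir, and $I=i[H,N]$ the current. In the QND regime of Ref. [2], the Hamiltonian is

$$H+F(t)N, \tag{1}$$

where the force $F(t)$ is a freely evolving operator of the meter. We define the phase $\varphi(t)=\int_{t_0}^tF$. The aim is to measure the transferred atom numbers $\int f_jI\,dt$ in linearly independent time windows $f_1,\dots,f_n$.

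We call the apparatus a *linear meter* if it is initially uncorrelated with the gas and satisfies two conditions.

(M1) There is no dynamical back-action: $F(t)$ and $F(t')$ commute.

(M2) The readings $X_1,\dots,X_n$ are commuting meter observables that obey

$$e^{isX_j}\varphi(t)e^{-isX_j}=\varphi(t)+sf_j(t). \tag{2}$$

Condition (M2) says that a classical current shifts $X_j$ by exactly $\int f_jI\,dt$. The state of the meter is arbitrary, and may be squeezed, entangled, non-Gaussian or time dependent. The resonant cavity of Ref. [2] is a linear meter (Appendix G).

Written for a general window $f$, the added variance found in Ref. [2] is

$$\int\frac{d\omega}{2\pi}|\hat f|^2\big(\omega^2S_z+|Y|^2S_F\big)\ \ge\ \int\frac{d\omega}{2\pi}|\omega Y||\hat f|^2\equiv\Delta_{\rm SQL}. \tag{3}$$

Here $Y$ is the admittance, and the imprecision and force spectra satisfy $S_zS_F=1/4$.

To go beyond Eq. (3), let $I_\varphi(t)$ be the Heisenberg current of the gas driven by a *classical* potential $\dot\varphi(t)N$. Let $m_j[\varphi]$ and $\sigma_j^2[\varphi]$ be the mean and variance of $Q_j[\varphi]=\int f_jI_\varphi\,dt$ in the initial state of the gas. The final readings satisfy exactly

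$$X_j^{\rm out}=X_j+Q_j[\varphi], \tag{4}$$

$$\operatorname{Var}X_j^{\rm out}=\operatorname{Var}\Pi_j+\langle\sigma_j^2[\varphi]\rangle,\qquad \Pi_j=X_j+m_j[\varphi], \tag{5}$$

where the right-hand side of Eq. (5) is evaluated in the meter state.

The gas experiences only a statistical mixture of classical drives. The absorbed energy and the change in the mean current are therefore averages of functionals of $\varphi$. We allow any such cost $c[\varphi]\ge0$. It is needed in a band of finite width, where a very strong meter can reduce the variance by freezing the current.

For a classical offset $\varphi_0$, define an operator on $L^2(\mathbb R^n)$,

$$\mathcal H[\varphi_0]=\sum_j\Big(-i\frac{\partial}{\partial p_j}+m_j\Big)^2+\sum_j\sigma_j^2+c, \tag{6}$$

with all functionals evaluated at $\varphi=\varphi_0+\sum_jp_jf_j$. Our general result is (see Appendix B)

$$\inf_{\text{linear meters}}\Big\{\sum_j\operatorname{Var}X_j^{\rm out}+\langle c\rangle\Big\}=\inf_{\varphi_0}\,\inf\operatorname{spec}\mathcal H[\varphi_0]. \tag{7}$$

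The optimum is approached with $n$ oscillators, coupled through $F=\dot\varphi_0+\sum_jp_j\dot f_j$ and prepared at the bottom of the spectrum of $\mathcal H$. Equation (7) holds for any interaction, temperature, bias and phase of matter.

The operator (6) has the Born–Oppenheimer form, with geometric vector and scalar potentials [7]. A different reduction of an optimal probe to a ground state is known in phase estimation [8].

For a conductor with linear equations of motion, $\sigma_j^2$ is constant and the field $B_{jk}=\partial_jm_k-\partial_km_j$ is uniform. With $c=0$, the added noise is then the lowest Landau energy $\frac12\operatorname{Tr}|B|$. This is the known cost of a joint measurement [6,9]. It vanishes for a single window, as in variational readout [10].

A *stationary* meter supplies a reading $X_f$ for every window, linear in $f$, with statistics invariant under time translation. Every such meter obeys (see Appendix C)

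$$\operatorname{Var}X_f^{\rm out}\ge\langle\sigma_f^2\rangle+\int\frac{d\omega}{2\pi}\,|\omega\operatorname{Re}\bar Y(\omega)|\,|\hat f|^2, \tag{8}$$

where $\bar Y$ is the admittance of the monitored gas. This extends the dissipative quantum limit of linear systems [11] to all orders. Equation (3) accounts for the second term. It omits the dependence of $\sigma_f^2$ on the drive, which we now show can dominate.

## III. Current measurements at a point contact

Consider noninteracting fermions and a contact with energy-independent transmissions $T_n$, where $n$ includes spin. The reservoirs have temperature $\Theta$ and bias $V=\mu_R-\mu_L$. We set

$$G=\frac1{2\pi}\sum_nT_n,\qquad b=\frac1{2\pi}\sum_nT_n(1-T_n),$$

and take a window $f\ge0$. With $\vartheta=Vt-\varphi$, the theory of photo-assisted noise [4,12] gives (see Appendix D)

$$m_f=G\int f\dot\vartheta\,dt,\qquad \sigma_f^2=\sigma_{\rm eq}^2+b\,\mathcal D[\vartheta], \tag{9}$$

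$$\mathcal D[\vartheta]=\iint K(t-t')f(t)f(t')\big[1-\cos(\vartheta(t)-\vartheta(t'))\big]\,dt\,dt'. \tag{10}$$

Here $\sigma_{\rm eq}^2$ is the equilibrium variance and $K(t)=\pi\Theta^2/\sinh^2(\pi\Theta t)$, which becomes $1/\pi t^2$ at $\Theta=0$.

The drive does not alter the response of the mean current to $V$, so we take $c=0$. The noise added to that of the unobserved contact is

$$\Delta=\operatorname{Var}X_f^{\rm out}-\sigma_f^2[0]=\operatorname{Var}\Pi+b\big(\langle\mathcal D[Vt-\varphi]\rangle-\mathcal D[Vt]\big). \tag{11}$$

The corresponding current imprecision is $\Delta/(\int f)^2$. We write $\Delta_{\min}$ for the infimum of $\Delta$ over all linear meters.

A central role is played by the *single-mode meter*, for which $\varphi=pf(t)$ and $X=-i\partial_p$. Since $\int f\dot f=0$, its back-action leaves $m_f$ unchanged. With a real wave function, its mean reading is $GV\int f$ for every $V$.

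**Zero bias.** At $V=0$ and any temperature, no offset improves on the single-mode meter. The exact limit is (see Appendix E)

$$\Delta_{\min}=e(b)\equiv\inf\operatorname{spec}\Big[-\frac{d^2}{dp^2}+bD(p)\Big],\qquad D(p)=\mathcal D[pf]. \tag{12}$$

It depends on the transmissions only through $b$. For fully open channels, the example treated in Ref. [2], we have $b=0$. Then $\Delta_{\min}=0$ at any bias.

**Weak partition noise.** For fixed $f$, $V$ and $\Theta$, as $b\to0$,

$$\Delta_{\min}=|a_1'|\,(bJ)^{2/3}\,[1+o(1)],\qquad J=\int f^2|\dot f|\,dt, \tag{13}$$

where $a_1'=-1.0188\ldots$ is the first zero of ${\rm Ai}'$. Every window that rises monotonically to $1$ and then falls monotonically has $J=2/3$. Hence

$$\Delta_{\min}\simeq|a_1'|\Big[\frac1{3\pi}\sum_nT_n(1-T_n)\Big]^{2/3}\approx0.228\Big[\sum_nT_n(1-T_n)\Big]^{2/3}. \tag{14}$$

The bias, the temperature, and the duration and shape of the window have all dropped out. In the tunnel regime $b\simeq G$, so $\Delta_{\min}/\Delta_{\rm SQL}\propto G^{-1/3}$ diverges. No linear meter can reach the SQL there.

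**Many channels.** At $V=0$,

$$\Delta_{\min}\le\sqrt{bD''(0)/2}, \tag{15}$$

and the ratio of the two sides tends to $1$ as $b\to\infty$. Since $b\le G$, the optimum lies below the SQL by a factor of order $\sqrt G$ or more.

**Large bias.** A meter that knew $V$ could cancel the bias, and with it the shot noise. We exclude this by requiring $\langle F(t)\rangle=0$. For an even window with maximal slope $L=\max|\dot f|$, and fixed $b>0$ and $\Theta$, the infimum over this class is (see Appendix F)

$$\Delta_{\min}=\Big(\frac{\pi L}{2V}\Big)^2[1+o(1)],\qquad V\to\infty. \tag{16}$$

The leading term does not depend on the transmissions. For a nearly triangular window of unit height and duration $\tau$, it is $\pi^2/(V\tau)^2$, whereas $\Delta_{\rm SQL}$ does not decrease with $V$.

The reason is that the back-action adds almost no partition noise until it reverses the instantaneous bias. The pointer can therefore spread over $|p|<V/L$. The fading of back-action at high bias was noted for a Gaussian detector in Ref. [4]. Equation (16) gives its optimal rate.

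**Stationary meters.** Here the magnetic and scalar contributions combine. At $V=0$, every stationary linear meter satisfies

$$\Delta\ge\sup_{0<\mu\le1}\big[(1-\mu)\Delta_{\rm SQL}+\mu\,e(b/\mu)\big]. \tag{17}$$

The right-hand side is at least $e(b)$. It is strictly larger than $\Delta_{\rm SQL}$ whenever $b>0$, because $\mu\,e(b/\mu)\sim\sqrt{\mu bD''(0)/2}$ as $\mu\to0$. Equation (17) thus strengthens the bound of Ref. [2] in its own stationary setting, at every measurement strength.

For the cavity of Ref. [2], the added noise to all orders is

$$\Delta=\int\frac{d\omega}{2\pi}|\hat f|^2(\omega^2S_z+G^2S_F)+b\iint K(r)f(t)f(t')\cos(Vr)\big[1-e^{-\Lambda(r)}\big]dt\,dt', \tag{18}$$

where $r=t-t'$ and $\Lambda(r)=\frac12\langle[\varphi(r)-\varphi(0)]^2\rangle$. A term like the last one appears for a different Gaussian detector in Ref. [4].

This term is absent from Eq. (3), although it is already of first order in $S_F$. It is linear in small transmissions, while the retained back-action term is quadratic. With a suitable probe power, the cavity reaches the optimal order $G^{2/3}$ in the tunnel regime (Appendix G).

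## IV. Interacting conductors

Equation (7) is exact, but evaluating it requires the driven variance. The two closed forms in this section rest on approximations for that quantity, and hold only to their accuracy. Both express the limit through the dc current noise $S_{\rm dc}(V)$, defined as the long-time variance per unit time.

First, let $H_t=A+A^\dagger$ be a weak tunnel coupling between arbitrary reservoirs, with $[N,A]=A$ and no Josephson coherence, $\langle AA\rangle=0$. To lowest order, $I_\varphi=-ie^{-i\vartheta}A(t)+{\rm h.c.}$ The variance is then a translation-invariant quadratic form in $u=fe^{i\vartheta}$. A constant bias identifies its kernel:

$$\sigma_f^2=\int\frac{d\omega}{2\pi}S_{\rm dc}(\omega)|\hat u(\omega)|^2,\qquad S_{\rm dc}(V)=I(V)\coth\frac V{2\Theta}. \tag{19}$$

The last equality is the Rogovin–Scalapino relation [13].

Suppose that $S_{\rm dc}=a|V|^\alpha$ with $0<\alpha<2$, as for Luttinger liquids at zero temperature in a range of interactions [14]. Equation (10) then applies with a positive kernel proportional to $|t|^{-1-\alpha}$. The argument of Appendix E carries over, with $D(p)\sim|p|^\alpha\int f^2|\dot f|^\alpha$. As $a\to0$, it gives

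$$\Delta_{\min}\simeq\epsilon_\alpha\Big(a\int f^2|\dot f|^\alpha dt\Big)^{2/(2+\alpha)}, \tag{20}$$

where $\epsilon_\alpha$ is the lowest eigenvalue of $-\partial_p^2+|p|^\alpha$. Interactions thus change the exponent $2/3$.

Second, consider any transparency, and a window long compared with the memory time of the conductor. We use the quasi-static form $\sigma_f^2=\int f^2S_{\rm dc}(V-F)\,dt$, expanded to second order in $F$, and assume $S_{\rm dc}''>0$. For $\langle F\rangle=0$,

$$\Delta=\operatorname{Var}\Pi+\tfrac12S_{\rm dc}''\int f^2\langle F^2\rangle\,dt.$$

Put $M=\int f^2\dot f^2$ and $P=M^{-1}\int f^2\dot fF$. Equation (2) gives $[\Pi,P]=-i$, and the Cauchy–Schwarz inequality gives $\int f^2F^2\ge MP^2$. The uncertainty relation then yields

$$\Delta_{\min}=\sqrt{M\,S_{\rm dc}''(V)/2}, \tag{21}$$

which a Gaussian single-mode meter attains. This limit decreases as $\tau^{-1/2}$, and is set by the curvature of the noise–bias characteristic.

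## V. Discussion

The single-mode meter is a cavity mode that lives longer than the window. Its linearized coupling is modulated as $\dot f(t)$, its mean light shift is compensated, and one quadrature is read at the end.

Non-Gaussian light is hardly needed in the regime of Eq. (13). A Gaussian wave function replaces $|a_1'|$ by $\frac32\pi^{-1/3}=1.024\ldots$, which is within $0.6\%$ of the optimum.

The meter can also run repeatedly. For windows with disjoint supports, Eq. (9) involves the drive in each window separately, so the limits hold in all windows at once. The SQL arises when one also demands readings in overlapping windows, whose currents do not commute.

Precision costs energy. At $V=0$, the single-mode meter deposits $G\langle p^2\rangle\int\dot f^2$, so $\Delta\to0$ in an open channel requires unbounded heating. Taking $c$ proportional to the absorbed energy in Eq. (7) gives the optimal tradeoff.

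Our results concern meters coupled to $N$ and obeying (M1) and (M2). They do not cover feedback on the gas, nonlinear estimators, or detectors placed downstream of the contact. We assume the QND coupling (1), and neglect the residual recoil heating studied in Ref. [2]. Section III also requires $|\dot\vartheta|$ to stay within the energy range over which the $T_n$ are constant.

## Appendix A: Convention

We set $\hbar=k_B=1$ and $\hat u(\omega)=\int u(t)e^{-i\omega t}dt$. Windows are real, smooth, nonzero, and compactly supported inside the measurement interval. Drives have locally integrable $F$. We assume that the driven evolution is differentiable along each $f_j$, and denote this derivative by $\partial_j$. The meter includes all ancillas used in its readout.

## Appendix B: Optimal meter

By (M1), the joint evolution is $U[\varphi]$, the evolution of the gas under the classical drive, evaluated on the commuting operators $\varphi(t)$. Equation (2) gives $[X_j,U]=-i\partial_jU$. Varying the force gives

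$$\partial_jU=-iU\int\dot f_j(t)N_\varphi(t)\,dt,$$

where $N_\varphi$ is the driven Heisenberg operator. Integration by parts yields Eq. (4).

Now write $X_j^{\rm out}=\Pi_j+(Q_j-m_j)$. The first term acts only on the meter. The second has zero average over the gas for each $\varphi$. The cross terms in the variance therefore vanish, which proves Eq. (5).

Choose smooth functions $e_j$ with $\int e_jf_k=\delta_{jk}$, and set

$$p_j=\int e_j\varphi\,dt,\qquad\varphi_0=\varphi-\sum_jp_jf_j.$$

By Eq. (2), $X_j$ and $p_k$ obey the Weyl relations, and $\varphi_0$ commutes with both. The Stone–von Neumann theorem gives a meter space $L^2(\mathbb R^n)\otimes\mathcal K$, with $X_j=-i\partial/\partial p_j$ and $\varphi_0$ acting on $\mathcal K$.

Purify the meter state and diagonalize $\varphi_0$. The state becomes a family of wave functions $\psi_\lambda(p)$, each with a classical offset $\varphi_{0,\lambda}$, normalized by $\int d\nu(\lambda)\|\psi_\lambda\|^2=1$.

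Multiplying $\psi_\lambda$ by $\exp(-i\sum_j\langle\Pi_j\rangle p_j)$ removes the means from the variances. Equation (5) then becomes

$$\sum_j\operatorname{Var}X_j^{\rm out}+\langle c\rangle=\int d\nu(\lambda)\,\langle\psi_\lambda|\mathcal H[\varphi_{0,\lambda}]|\psi_\lambda\rangle. \tag{B1}$$

This proves the lower bound in Eq. (7).

Conversely, the $n$-oscillator meter of Sec. II satisfies (M1) and (M2) for any $\varphi_0$ and any state $\psi$. Since $\operatorname{Var}\Pi_j\le\langle\Pi_j^2\rangle$, its objective is at most $\langle\psi|\mathcal H[\varphi_0]|\psi\rangle$. Taking the infimum proves equality.

## Appendix C: Stationary meters

The covariance of the operators $\Pi_h$ is positive and translation invariant. By the Bochner–Schwartz theorem, for real windows $h$ and $k$,

$$\langle\delta\Pi_h\,\delta\Pi_k\rangle=\int\frac{d\omega}{2\pi}\Gamma(\omega)\,\hat h^*\hat k,\qquad\Gamma\ge0.$$

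The admittance of the monitored gas is defined by its response to an additional classical force, $\delta\langle I\rangle=-\bar Y*\delta F$. Since the readings commute,

$$\langle[\Pi_h,\Pi_k]\rangle=-i\langle\partial_hm_k-\partial_km_h\rangle=\int\frac{d\omega}{2\pi}\,2\omega\operatorname{Re}\bar Y\,\hat h^*\hat k.$$

Thus $\Gamma(\omega)-\Gamma(-\omega)=2\omega\operatorname{Re}\bar Y$. Positivity implies

$$\tfrac12[\Gamma(\omega)+\Gamma(-\omega)]\ge|\omega\operatorname{Re}\bar Y|.$$

Because $|\hat f|^2$ is even, Eq. (5) now gives Eq. (8). For the point contact $\bar Y=G$, so $\operatorname{Var}\Pi\ge\Delta_{\rm SQL}$.

## Appendix D: Driven point contact

Let $a_{L,n}$ and $a_{R,n}$ be the incoming fields in equilibrium, and $\rho_{L,n}$, $\rho_{R,n}$ their flux fluctuations. The bias and the drive enter through the relative phase $\vartheta$. Subtracting the incoming from the outgoing flux on the left gives [4,12]

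$$I_\varphi=\sum_n\Big[T_n\Big(\frac{\dot\vartheta}{2\pi}+\rho_{R,n}-\rho_{L,n}\Big)+\sqrt{T_n(1-T_n)}\,\big(ie^{-i\vartheta}a_{L,n}^\dagger a_{R,n}+{\rm h.c.}\big)\Big].$$

Its mean gives $m_f$. The density terms and the mixed term are uncorrelated, as are different channels. For the Fermi function $n_F$,

$$\int dE\,\big\{n_F(E)[1-n_F(E+\omega)]+n_F(E+\omega)[1-n_F(E)]\big\}=\omega\coth\frac\omega{2\Theta}.$$

Wick's theorem therefore yields

$$\sigma_f^2=(G-b)\,\mathcal S[f]+b\,\mathcal S[fe^{i\vartheta}],\qquad\mathcal S[u]=\int\frac{d\omega}{2\pi}\,\omega\coth\frac\omega{2\Theta}\,|\hat u|^2. \tag{D1}$$

The identity $\omega\coth(\omega/2\Theta)=2\Theta+\int K(t)(1-\cos\omega t)\,dt$ gives

$$\mathcal S[u]=2\Theta\int|u|^2+\frac12\iint K(t-t')|u(t)-u(t')|^2\,dt\,dt'.$$

Inserting $u=fe^{i\vartheta}$, we find $\mathcal S[fe^{i\vartheta}]=\mathcal S[f]+\mathcal D[\vartheta]$. This proves Eqs. (9) and (10), with $\sigma_{\rm eq}^2=G\mathcal S[f]$.

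## Appendix E: Exact optimum and its limiting forms

We use the mechanism of the diamagnetic inequality [15], applied in the space of pointer readings.

Take one component $\psi$ of Eq. (B1). In one dimension, a gauge transformation removes the vector potential without changing $|\psi|$. Let $\tilde\psi(x)$ be the unitary Fourier transform of the resulting function, and let $\psi_*$ have Fourier transform $|\tilde\psi|$. Then $\psi$ and $\psi_*$ have the same norm and the same kinetic energy $\int x^2|\tilde\psi|^2dx$.

For real $\beta$ and $y$,

$$\begin{aligned}\int|\psi|^2[1-\cos(\beta-py)]\,dp&=\frac12\int|\tilde\psi(x)-e^{i\beta}\tilde\psi(x+y)|^2dx\\&\ge\frac12\int\big(|\tilde\psi(x)|-|\tilde\psi(x+y)|\big)^2dx\\&=\int|\psi_*|^2(1-\cos py)\,dp.\end{aligned}$$

Choose $y=f(t)-f(t')$ and $\beta=V(t-t')-\varphi_0(t)+\varphi_0(t')$. Integrate against the nonnegative weight $K(t-t')f(t)f(t')$, and sum over the components. For every meter, every $V$ and every $\mu>0$, we obtain

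$$\mu\operatorname{Var}\Pi+b\langle\mathcal D[Vt-\varphi]\rangle\ge\mu\,e(b/\mu). \tag{E1}$$

At $V=0$, the case $\mu=1$ is the lower bound in Eq. (12). The single-mode meter attains it, in the limit of a broad wave function if $b=0$. Adding $(1-\mu)\operatorname{Var}\Pi\ge(1-\mu)\Delta_{\rm SQL}$ to Eq. (E1) gives Eq. (17).

**Small $b$.** In $\mathcal D[Vt-pf]$, substitute $t'=t+v/|p|$. The function $K(v/|p|)/p^2$ is bounded by $1/\pi v^2$ and converges to it. For $|p|\ge1$, the factor $1-\cos$ is at most $\min(2,Cv^2)$, with $C$ independent of $p$. Dominated convergence gives

$$\lim_{|p|\to\infty}\frac{\mathcal D[Vt-pf]}{|p|}=\int dt\,f^2\int dv\,\frac{1-\cos(\dot fv)}{\pi v^2}=J.$$

For each $0<\eta<J$, there is therefore a constant $C_\eta$ such that

$$(J-\eta)|p|-C_\eta\le\mathcal D[Vt-pf]\le(J+\eta)|p|+C_\eta,$$

and likewise for $D(p)$.

The lowest eigenvalue of $-\partial_p^2+k|p|$ is $|a_1'|k^{2/3}$. Equations (11) and (E1) give the lower bound, and the single-mode meter gives the upper bound:

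$$|a_1'|[(J-\eta)b]^{2/3}-O(b)\le\Delta_{\min}\le|a_1'|[(J+\eta)b]^{2/3}+O(b).$$

Letting $b\to0$ and then $\eta\to0$ proves Eq. (13). The Gaussian constant in Sec. V follows by minimizing $1/(4s^2)+ks\sqrt{2/\pi}$ over the width $s$.

**Large $b$.** We have

$$D''(0)=\iint K(t-t')f(t)f(t')[f(t)-f(t')]^2\,dt\,dt'>0.$$

The inequality $1-\cos x\le x^2/2$ gives $D(p)\le D''(0)p^2/2$, which proves Eq. (15).

Moreover, $D$ is continuous, positive for $p\neq0$, and tends to infinity. For each $k<D''(0)/2$ there is thus a $\delta>0$ with $D(p)\ge\min(kp^2,\delta)$. After rescaling $p$ by $(kb)^{-1/4}$, the capped potential increases to the harmonic one as $b\to\infty$. Hence $\liminf e(b)/\sqrt b\ge\sqrt k$, and the bound is asymptotically exact.

## Appendix F: Large bias

As in the theory of minimal-noise pulses [12], we separate the noise into a part fixed by the mean bias and a nonnegative remainder. Write $\omega\coth(\omega/2\Theta)=\omega+r(\omega)$, where

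$$r(\omega)=\frac{2\omega}{e^{\omega/\Theta}-1}\ge2(-\omega)_+,\qquad x_+=\max(x,0).$$

For $u=fe^{i\vartheta}$, this gives $\mathcal S[u]=\int f^2\dot\vartheta+R[u]$, with $R[u]=\int\frac{d\omega}{2\pi}r|\hat u|^2$. Since $\langle F\rangle=0$,

$$\Delta=\operatorname{Var}\Pi+b\langle R[u]\rangle-bR[fe^{iVt}]. \tag{F1}$$

Fix $0<\eta<1$.

**Upper bound.** Take a single-mode meter whose wave function is the cosine ground state of the interval $|p|\le(1-\eta)V/L$. It has zero mean force, and

$$\operatorname{Var}\Pi=\Big[\frac{\pi L}{2(1-\eta)V}\Big]^2.$$

On this interval $\dot\vartheta\ge\eta V$, and all derivatives of $\vartheta$ are $O(V)$. For $\omega\le\eta V/2$, repeated integration by parts gives $|\hat u(\omega)|\le C_k(V+|\omega|)^{-k}$ for every $k$. For $\omega>\eta V/2$, $r$ is exponentially small, or zero if $\Theta=0$.

Thus $R[u]$ decays faster than any power of $V$, uniformly on the interval and in particular at $p=0$. Letting $\eta\to0$ gives the upper bound in Eq. (16).

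**Lower bound.** Define $W[u]=\int\frac{d\omega}{2\pi}(-\omega)_+|\hat u|^2$, so that $R\ge2W$. Choose a real, smooth, compactly supported function $\chi$ with

$$\int\chi^2f^2=1,\qquad L'\equiv\int\chi^2f^2\dot f\ge(1-\eta)L.$$

Set $\chi_\pm(t)=\chi(\pm t)$ and $\Phi_\pm=\int\chi_\pm^2f^2\dot\vartheta$. Then $\langle\Phi_\pm\rangle=V$, and Parseval's identity gives $\Phi_\pm\ge-W[\chi_\pm u]$.

Since $\sqrt{(-\omega-\omega')_+}\le\sqrt{(-\omega)_+}+\sqrt{|\omega'|}$, Minkowski's inequality gives

$$\sqrt{W[\chi_\pm u]}\le\int\frac{d\omega'}{2\pi}|\hat\chi_\pm(\omega')|\Big(\sqrt{W[u]}+\sqrt{|\omega'|}\,\|f\|_2\Big).$$

Consequently, with a constant $C$ that depends only on $f$ and $\chi$,

$$-\Phi_\pm\le C\,(W[u]+1). \tag{F2}$$

In each component of Eq. (B1), $\Phi_\pm$ is affine in $p$ with slope $\mp L'$, because $f$ is even. The quantity

$$w=\frac{\Phi_++\Phi_-+4C}{L'}$$

therefore depends only on the offset. The conditions $\Phi_\pm>-2C$ confine $p$ to an interval of length $w_+$. Outside this interval, Eq. (F2) gives $W\ge1$, so the potential $2bW$ is at least $2b$.

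A square well of width $w_+$ and depth $2b$ has ground energy $k^2$, where

$$\frac{kw_+}2=\arccos\frac k{\sqrt{2b}}\ge\frac\pi2\Big(1-\frac k{\sqrt{2b}}\Big).$$

Hence $k\ge\pi/(w_++\pi/\sqrt{2b})$. Averaging over the components and using Jensen's inequality, we find

$$\mathcal E\equiv\operatorname{Var}\Pi+2b\langle W\rangle\ge\frac{\pi^2}{\big(\langle w_+\rangle+\pi/\sqrt{2b}\big)^2}. \tag{F3}$$

Equation (F2) also gives $-w\le2CW/L'$, so

$$\langle w_+\rangle\le\frac{2V+4C+2C\langle W\rangle}{L'}.$$

If $\mathcal E>1$, the desired bound holds for large $V$. Otherwise $\langle W\rangle\le1/2b$, and $\langle w_+\rangle\le2V/L'+O(1)$ uniformly over meters. Equations (F1) and (F3) then give

$$\Delta\ge\Big(\frac{\pi L'}{2V}\Big)^2[1-o(1)].$$

Letting $\eta\to0$ completes the proof of Eq. (16).

## Appendix G: Stationary cavity meter

In the notation of Ref. [2], let $\kappa$ be the cavity decay rate and $\gamma=g^2/\kappa$. Our $F$ is half of their force operator. It is a filtered amplitude quadrature of the input field, so it commutes with itself at all times.

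After the cavity filter is removed, the homodyne record is $N(t)+z(t)$, with $[z(t),F(t')]=i\delta(t-t')$. The reading $X_f=-\int\dot fz\,dt$ therefore obeys Eq. (2).

The noises $z$ and $F$ are Gaussian, have no symmetrized cross-correlation, and have spectra

$$S_F=\frac{\gamma}{1+4\omega^2/\kappa^2},\qquad S_z=\frac1{4S_F}.$$

Since $\Pi=X_f-G\int fF\,dt$ up to a constant, $\operatorname{Var}\Pi$ is the first term of Eq. (18). The Gaussian average of the cosine in Eq. (10) gives the second term, with

$$\Lambda(r)=\frac\gamma2\Big[|r|-\frac2\kappa\big(1-e^{-\kappa|r|/2}\big)\Big]\le\frac{\gamma\kappa r^2}8.$$

Using $K(r)\le1/\pi r^2$ and $f(t)f(t')\le[f(t)^2+f(t')^2]/2$, we bound the second term by $b\|f\|_2^2\sqrt{\gamma\kappa/2\pi}$. At fixed $f$ and $\kappa$,

$$\Delta\le\frac{C_1}\gamma+C_2G^2\gamma+C_3b\sqrt\gamma.$$

The choice $\gamma\propto G^{-2/3}$ gives $\Delta=O(G^{2/3})$ as $G\to0$, which matches the order of the lower bound (13).
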